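# Non-cyclic stack inertia of moduli spaces of curves, Galois action in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the stack inertia groups of $\mathcal M_{g,[m]}$ on which the absolute Galois group acts by cyclotomic conjugacy, and we compute the action on every abelian inertia group. For solvable groups, we show that the action on conjugacy classes of inertia is exactly the action on the irreducible components of the stack of curves with group action, and we identify its kernel.

## 1. Introduction

Grothendieck's *Esquisse d'un programme* proposes to understand $G_{\mathbb Q}=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ from the representations
$$G_{\mathbb Q}\to \mathrm{Out}\big(\pi_1^{geom}(\mathcal M_{g,[m]})\big),\qquad 2g-2+m>0 .$$
The geometric fundamental group is the profinite completion $\widehat\Gamma$ of the mapping class group $\Gamma=\Gamma_{g,[m]}$, and it contains the automorphism groups of marked curves [No]. A faithful action of a finite group $G$ on a marked curve $(X,D)$ thus defines, up to conjugacy, an *inertia embedding* $\iota\colon G\to\widehat\Gamma$.

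We study the Galois action on these embeddings for non-cyclic $G$. Galois then moves irreducible components, and the difficulty is to detect this inside $\widehat\Gamma$, where non-conjugate subgroups of $\Gamma$ might become conjugate. The usual cohomological method needs $\Gamma$ to be good, which is known only for $g\le2$. We apply it to surface braid groups instead.

### 1.1. Abelian inertia, cyclotomic action

Let $\chi$ be the cyclotomic character. Say that $\sigma\in G_{\mathbb Q}$ acts on $\iota$ *by $\chi(\sigma)$-conjugacy* if there is $\rho\in\widehat\Gamma$ with
$$\sigma(\iota(\gamma))=\rho\,\iota(\gamma)^{\chi(\sigma)}\rho^{-1}\qquad\text{for all }\gamma\in G .$$
Collas and Maugeais proved this for cyclic groups without étale factorisation [CM1], and then for all cyclic groups [CM2]. The description of the action on larger inertia groups is posed as a question in [CM3, §1.1].

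Suppose that $G$ is abelian. Let $\mathbf k$ be the multiset of local monodromies of $X\to X/G$ at the branch points outside $D/G$. Let $\mathbf r$ be the multiset of local monodromies, possibly zero, at the points of $D/G$. Together they generate a subgroup $G_0$, and $X/G_0\to X/G$ is étale. The fundamental class of $X/G$ therefore defines
$$\omega\in H_2(G/G_0,\mathbb Z)=\Lambda^2(G/G_0).$$
Put $\tau(\iota)=(\mathbf k,\mathbf r,\omega)$. An automorphism $\alpha$ of $G$ transports $\tau$ to a datum $\alpha_*\tau$. For $\lambda\in\widehat{\mathbb Z}^\times$, put $\lambda\tau=(\lambda\mathbf k,\lambda\mathbf r,\lambda\omega)$.

**Theorem A.** *Let $\iota\colon G\to\widehat\Gamma_{g,[m]}$ be an inertia embedding, with $g$ and $m$ arbitrary.*

1. *If $G$ is abelian, $\sigma\in G_{\mathbb Q}$ and $\alpha\in\mathrm{Aut}(G)$, then $\sigma\circ\iota$ is conjugate to $\iota\circ\alpha$ if and only if $\alpha_*\tau(\iota)=\chi(\sigma)\tau(\iota)$. In particular, $\sigma$ acts by $\chi(\sigma)$-conjugacy if and only if $\chi(\sigma)\equiv1$ modulo the order of $\omega$.*
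2. *For any finite $G$, every $\sigma$ acts by $\chi(\sigma)$-conjugacy if and only if $G$ is abelian and $2\omega=0$.*
3. *As $g$ and $m$ vary, the fields of definition of the conjugacy classes of abelian inertia subgroups are exactly the abelian number fields.*

Here the field of definition of a class is the fixed field of its stabiliser. A cyclic group has $\omega=0$, so (2) contains the results of [CM1, CM2] and gives their exact range of validity. By (3), even the Galois stability of the conjugacy class fails beyond cyclic groups.

### 1.2. Solvable inertia and irreducible components

Let $\mathcal M_{g,[m]}[G]$ be the $\mathbb Q$-stack of marked curves with a faithful $G$-action.

**Theorem B.** *Let $G$ be a finite solvable group. Two embeddings $G\to\Gamma_{g,[m]}$ which are conjugate in $\widehat\Gamma_{g,[m]}$ are conjugate in $\Gamma_{g,[m]}$. Hence the conjugacy classes of inertia embeddings of $G$ and the irreducible components of $\mathcal M_{g,[m]}[G]_{\overline{\mathbb Q}}$ are isomorphic $G_{\mathbb Q}$-sets.*

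For $g\le2$, the corresponding statement about subgroups is due to Boggi [B2], building on Boggi–Zalesskii [BZ]. When $X/G$ has positive genus, the last step of our proof is a theorem of Boggi on stabilisers of curves, which we quote without reproving (Theorem 2.3). Theorems A and C do not depend on it.

For solvable inertia, the role of $\chi$ is taken over by the Galois action on the thrice-punctured line. Let $\Sigma$ be a non-empty set of primes, and $\mathcal C$ the class of finite solvable groups whose order involves only primes of $\Sigma$. Let $\pi^{\mathcal C}$ be the pro-$\mathcal C$ fundamental group of $\mathbb P^1_{\overline{\mathbb Q}}\setminus\{0,1,\infty\}$.

**Theorem C.** *An element $\sigma\in G_{\mathbb Q}$ fixes the conjugacy class of every inertia embedding of every group of $\mathcal C$, for all $g$ and $m$, if and only if its image in $\mathrm{Out}(\pi^{\mathcal C})$ is trivial.*

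For $\Sigma=\{\ell\}$, the field cut out by the inertia $\ell$-groups is thus the field of higher circular $\ell$-units of Anderson and Ihara [AI]. It is an infinite non-abelian extension of $\mathbb Q(\mu_{\ell^\infty})$.

One would like Theorem B for all finite groups. We do not prove this; Remark 5.4 locates the obstacle.

## 2. Inertia embeddings, irreducible components, profinite completions

We relate the two Galois actions, then collect the results on completions that are used below.

### 2.1. Components and conjugacy classes

The stack $\mathcal M_{g,[m]}[G]$ is smooth. By Nielsen realisation and the connectedness of fixed loci in Teichmüller space, the following sets are in bijection (compare [CM1, §2]):

- its geometric irreducible components;
- the $G$-actions on the marked surface, up to equivariant orientation-preserving diffeomorphism;
- the $\Gamma$-conjugacy classes of embeddings $G\to\Gamma$.

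**Proposition 2.1.** *The surjection from the components of $\mathcal M_{g,[m]}[G]_{\overline{\mathbb Q}}$ onto the $\widehat\Gamma$-conjugacy classes of inertia embeddings of $G$ is $G_{\mathbb Q}$-equivariant.*

*Proof.* The outer action of $\sigma$ is induced by the semilinear automorphism of $(\mathcal M_{g,[m]})_{\overline{\mathbb Q}}$ which takes a point $x$ to ${}^\sigma x$ and $\gamma\in\mathrm{Aut}(x)$ to ${}^\sigma\gamma$. The homomorphism from $\mathrm{Aut}(x)$ to the fundamental group based at $x$ is functorial for pointed stacks. ∎

### 2.2. Completions

Call a group *polysurface* if it is an iterated extension of fundamental groups of oriented surfaces of finite type and negative Euler characteristic. Such a group has a finite classifying space and is residually finite and good. Its completion has trivial centre, so every extension with polysurface kernel stays exact after completion ([An], [Se, I.2.6]). This applies in particular to the Birman exact sequences.

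If an element of a finitely generated free group is not a proper power, its centraliser in the completion is the closed subgroup that it generates [Mi].

**Theorem 2.2** ([BZ, Theorem A]). *Let $E$ be a residually finite good group with a finite-index subgroup having a finite classifying space, and let $p$ be a prime. Then $E\to\widehat E$ is bijective on conjugacy classes of finite $p$-subgroups. The centraliser in $\widehat E$ of a finite $p$-subgroup of $E$ is the closure of its centraliser in $E$.*

**Theorem 2.3** ([B1, Proposition 3.4 and Theorem 4.2]; also [BF, Theorem 4.4]). *Let $S$ be a hyperbolic surface of finite type and $\delta$ a non-peripheral simple closed curve. Let $\check\Gamma(S)$ be the closure of the pure mapping class group in $\mathrm{Out}(\widehat\pi_1S)$. An element of $\check\Gamma(S)$ which fixes the conjugacy class of $\delta$ lies in the closure of the discrete stabiliser of $\delta$.*

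## 3. Configuration spaces, fixed points of solvable groups

We show that the configurations fixed by a solvable group can be read in the profinite braid group. The induction is modelled on that of [BZ].

Let a finite group $G$ act smoothly on a connected manifold $M$. The orbifold fundamental group is an extension
$$1\to\pi_1M\to E(M,G)\to G\to1 .$$
A fixed point $c$ defines a section $s_c$. Its $\pi_1M$-conjugacy class depends only on the component of $c$ in $M^G$.

Let $V$ be a connected oriented surface of finite type and negative Euler characteristic, with a faithful orientation-preserving $G$-action. Let $R\subset V$ be the set of points with non-trivial stabiliser, and $I$ a finite $G$-set whose non-free part is isomorphic to $R$. The space $M=\mathrm{Conf}_I(V)$ of injections $I\to V$ carries the action $(\gamma c)(i)=\gamma\, c(\gamma^{-1}i)$.

**Proposition 3.1.** *Suppose that $G$ is solvable.*

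1. *The map $c\mapsto s_c$ is a bijection from $\pi_0(M^G)$ onto the set of $\widehat\pi_1M$-conjugacy classes of sections of $\widehat E(M,G)\to G$.*
2. *For $c\in M^G$, the group $\widehat\pi_1(M^G,c)$ maps isomorphically onto the centraliser of $s_c(G)$ in $\widehat\pi_1(M,c)$.*

**Lemma 3.2.** *Let $H\le G$ and let $N$ be a component of $M^H$. Then $N$ is aspherical, $\pi_1N$ is polysurface, and $\widehat\pi_1N\to\widehat\pi_1M$ is injective.*

*Proof.* Let $I_0\subset I$ consist of the points with non-trivial stabiliser in $H$. A configuration $c\in N$ injects $I_0$ into the analogous subset of $V$. By the hypothesis on $I$ this is a bijection, and it is constant on $N$.

Let $I_j$ be the union of $I_0$ and the first $j$ free $H$-orbits. Put $M_j=\mathrm{Conf}_{I_j}(V)$, and let $N_j\subset M_j$ consist of the $H$-equivariant extensions of $c|_{I_0}$. Then $N_0$ is a point, and $N_j\to N_{j-1}$ is a fibration with connected fibre $W=V\setminus c(I_{j-1})$. The last $N_j$ is therefore $N$, and the first two claims follow.

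The fibre of $M_j\to M_{j-1}$ is $\mathrm{Conf}_H(W)$. The inclusion of fibres $W\to\mathrm{Conf}_H(W)$ has a retraction, evaluation at $1\in H$, so it is injective on completed fundamental groups. Both homotopy sequences stay exact after completion, and injectivity follows by induction on $j$. ∎

**Lemma 3.3.** *Let a group $C$ of prime order $p$ act smoothly on a connected aspherical manifold $N$ with polysurface fundamental group. Then $\pi_0(N^C)$ is in bijection with the $\widehat\pi_1N$-classes of sections $C\to\widehat E(N,C)$, and $\widehat\pi_1(N^C,c)$ surjects onto the centraliser of $s_c(C)$ in $\widehat\pi_1N$.*

*Proof.* The preimage of $N^C$ in the universal cover $\widetilde N$ is the disjoint union of the sets $\widetilde N^{s(C)}$, over the sections $s\colon C\to E(N,C)$. By Smith theory each of them is non-empty and connected. This gives both assertions before completion.

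The groups $\pi_1N$ and $\widehat\pi_1N$ have finite cohomological dimension, so are torsion-free. Sections are thus the same as subgroups of order $p$. Since $\widehat E(N,C)=\widehat\pi_1N\cdot s(C)$, conjugacy of sections under $\widehat E(N,C)$ and under $\widehat\pi_1N$ agree, and likewise before completion. Theorem 2.2 concludes. ∎

*Proof of Proposition 3.1.* We induct on $|G|$. Choose a normal subgroup $H$ of prime index. The $H$-set $I$ satisfies the hypothesis, so the proposition holds for $H$.

Let $s\colon G\to\widehat E(M,G)$ be a section. Its restriction to $H$ corresponds to a component $N$ of $M^H$. The bijection (1) for $H$ is $G$-equivariant, and the class of $s|_H$ is fixed by $G$. Hence $N$ is $G$-stable. After conjugation, $s|_H=s_c$ with $c\in N$.

For any $G$-stable $N$, Lemma 3.2 embeds $\widehat E(N,G)$ in $\widehat E(M,G)$. The image normalises $s_c(H)$ and surjects onto $G$. By (2) for $H$, it contains the centraliser of $s_c(H)$ in $\widehat\pi_1M$, which is also the normaliser of $s_c(H)$ in $\widehat\pi_1M$. So the image is the full normaliser of $s_c(H)$. Its quotient by $s_c(H)$ is $\widehat E(N,G/H)$.

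Consequently, the classes of sections whose restriction corresponds to $N$ are in bijection with the $\widehat\pi_1N$-classes of sections $G/H\to\widehat E(N,G/H)$. Corresponding sections have the same centraliser, because $\widehat\pi_1N\cap s_c(H)=1$. Lemma 3.3 now gives (1) and the surjectivity in (2). Injectivity is Lemma 3.2. ∎

## 4. Profinite conjugacy, descent to the quotient surface

In this section we prove Theorem B. A profinite conjugacy between two actions induces an automorphism of the profinite fundamental groupoid of the quotient. We show that this automorphism is compatible with pushing a disc, and deduce that it is a limit of mapping classes.

### 4.1. An automorphism of the quotient

Let $Y$ be a compact connected oriented surface with boundary circles $\partial_1,\dots,\partial_r$, $r\ge1$, and base points $b_j\in\partial_j$. Let $\Pi(Y)$ be its profinite fundamental groupoid on the $b_j$. Let $\mathcal A(Y)$ be the profinite group of automorphisms of $\Pi(Y)$ which fix the $b_j$ and the boundary loops.

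The mapping class group $\mathrm{Mod}(Y)$, relative to the boundary, maps to $\mathcal A(Y)$. A bar denotes the closure of an image in $\mathcal A(Y)$. By van Kampen's theorem, an embedding $e\colon Y\to Z$ induces a continuous homomorphism $e_*\colon\mathcal A(Y)\to\mathcal A(Z)$, *extension by the identity*. It takes $\overline{\mathrm{Mod}}(Y)$ into $\overline{\mathrm{Mod}}(Z)$.

Let $p\colon U\to Y$ and $p'\colon U'\to Y$ be connected unramified $G$-covers. Denote by $\mathfrak M(U,U')$ the set of isotopy classes of orientation-preserving diffeomorphisms $u$ with $p'u=p$ on $\partial U$, isotopies being subject to the same condition. The group $\mathfrak M(U)=\mathfrak M(U,U)$ contains $G$.

Non-empty sets of isotopy classes are torsors under mapping class groups, and so have profinite completions. An element $f$ of such a completion is *equivariant* if $f\gamma=\gamma f$ for all $\gamma\in G$.

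An equivariant $f\in\widehat{\mathfrak M}(U,U')$ gives a $G$-equivariant isomorphism between the profinite fundamental groupoids of $U$ and $U'$, based on the fibres over the $b_j$. Dividing by $G$, we obtain $F\in\mathcal A(Y)$. The monodromies $\varphi,\varphi'\colon\widehat\pi_1(Y,b_1)\to G$ then satisfy
$$\varphi'\circ F=\varphi\quad\text{up to conjugacy in }G. \tag{4.1}$$

**Proposition 4.1.** *Let $G$ be solvable, and consider two $G$-actions whose inertia embeddings are conjugate in $\widehat\Gamma$. From each surface remove invariant discs around the marked points, the ramification points and one further suitable free orbit. The two quotients can be identified with one surface $Y$, the circles that come from marked points corresponding to each other, in such a way that the resulting covers admit an equivariant $f\in\widehat{\mathfrak M}(U,U')$.*

*Proof.* Let $V,V'$ be the two $G$-surfaces with their marked points removed. We are given an equivariant profinite mapping class $f_0$ from $V$ to $V'$.

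*Ramification points.* For $\gamma\ne1$, the number of fixed points of $\gamma$ is its Lefschetz number. This is computed on $\mathbb Z_\ell$-homology, so it is the same on $V$ and $V'$. Non-cyclic subgroups have no fixed point. Every non-trivial subgroup thus has equally many fixed points on the two ramification sets $R$ and $R'$. These sets have no free orbit, so they are isomorphic $G$-sets.

Put $I=R\sqcup G$, and choose equivariant injections $c\colon I\to V$ and $c'\colon I\to V'$. Let $M'=\mathrm{Conf}_I(V')$. The mapping class group of the pair $(V',c'(I))$ is an extension of $\Gamma\times\mathrm{Sym}(I)$ by $\pi_1M'$, and the preimage of $G$ in it is $E(M',G)$. Both statements persist after completion.

Lift $f_0$ to a profinite class $f_1\colon(V,c)\to(V',c')$ respecting the labels. Then $\gamma\mapsto f_1\gamma f_1^{-1}$ is a section of $\widehat E(M',G)\to G$. By Proposition 3.1(1), some profinite path from $c'$ to a $G$-fixed configuration $c''$ carries this section to $s_{c''}$. Compose $f_1$ with the push along that path, and replace $c'$ by $c''$. Now $f_1$ is equivariant.

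*Boundary circles.* Remove the discs to obtain $U$ and $U'$. The class $f_1$ gives a $G$-equivariant bijection between their boundary circles, preserving those that come from marked points. The quotients have equally many boundary circles and the same Euler characteristic. Identify them with $Y$ compatibly with this bijection.

Corresponding circles have equal degrees over $\partial Y$. So $f_1$ lifts to some $f\in\widehat{\mathfrak M}(U,U')$. The lift is unique up to the closure of the group $T\le\mathfrak M(U')$ generated by fractional boundary twists: there is one, of angle $2\pi/d$, for each circle of degree $d$.

This closure is the free $\widehat{\mathbb Z}$-module $\widehat T$ on those twists. Indeed, a full twist acts on the loops based on its circle as conjugation by that circle, the other twists act trivially on these loops, and $\widehat\pi_1U'$ has trivial centre.

The group $G$ permutes the basis of $\widehat T$. By Shapiro's lemma, $H^1(G,\widehat T)$ is a sum of groups $\mathrm{Hom}(G_j,\widehat{\mathbb Z})$ with $G_j$ finite, so it vanishes. The cocycle $\gamma\mapsto f\gamma f^{-1}\gamma^{-1}$ is therefore a coboundary, and we can make $f$ equivariant. ∎

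The use of Theorem 2.2 on surface braid groups, and the discrete form of the last vanishing argument, both occur in [B2].

### 4.2. Pushing a disc

Fix a disc $\Delta$ with centre $x$ in the interior of $Y$, and put $Y^\circ=Y\setminus\mathrm{int}\,\Delta$. Let
$$\mathcal P=\ker\big(\mathrm{Mod}(Y^\circ)\to\mathrm{Mod}(Y)\big).$$
It is generated by the pushes of $\Delta$ along loops of $Y$ and the twist about $\partial\Delta$.

For each $j$, choose a collar $A_j$ of $\partial_j$ which contains $\Delta$ in its interior. Shrinking $Y$ off this collar gives an embedding $e_j\colon Y\to Y^\circ$. It is isotopic in $Y$ to the identity, and is the identity near the other boundary circles.

**Definition 4.2.** An element $F\in\mathcal A(Y)$ is *compatible with pushes* if each $F_j=e_{j*}F$ normalises $\overline{\mathcal P}$, and the coset $F_j\overline{\mathcal P}$ does not depend on $j$.

**Proposition 4.3.** *The element $F$ given by Proposition 4.1 is compatible with pushes.*

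*Proof.* Write $\mathfrak M_x$ for the variant of $\mathfrak M$ in which diffeomorphisms and isotopies respect the fibres over $x$.

Lifting the isotopy from the identity to $e_j$ gives equivariant self-embeddings of $U$ and $U'$, again denoted $e_j$. For $u\in\mathfrak M(U,U')$, let $u_j$ be $e_jue_j^{-1}$ on $e_j(U)$, extended over $p^{-1}(A_j)$ as an isomorphism of covers of $A_j$. The map $u\mapsto u_j$ is a section of $\mathfrak M_x\to\mathfrak M$. It respects composition and fixes $G$. After completion we get equivariant lifts $f_j\in\widehat{\mathfrak M}_x(U,U')$ of $f$.

The kernel of $\widehat{\mathfrak M}_x(U)\to\widehat{\mathfrak M}(U)$ is the completed braid group of $U$ on $|G|$ strands. Let $C(U)$ be the centraliser of $G$ in this kernel. Then
$$f_j\,C(U)\,f_j^{-1}=C(U'),\qquad f_i^{-1}f_j\in C(U). \tag{4.2}$$

We claim that $C(U)$ is the closure of the group of braids obtained by lifting loops of $(Y,x)$. These braids commute with $G$. Conversely, an element of $C(U)$ permutes $p^{-1}(x)$ equivariantly. Since $U$ is connected, some loop of $Y$ induces the same permutation. We are reduced to pure braids. For these the claim is Proposition 3.1(2) with $V=\mathrm{int}\,U$ and $I=G$, where $M^G=V$.

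Now divide by $G$, and consider the groupoid of $Y\setminus\{x\}$ on the points $b_1,\dots,b_r$. By van Kampen's theorem, $f_j$ induces on it the restriction of $F_j$. By the claim, $C(U)$ and $C(U')$ both induce the restriction of $\overline{\mathcal P}$.

An element of $\mathcal A(Y^\circ)$ with trivial restriction changes a path ending on $\partial\Delta$ by an element centralising the loop $\partial\Delta$. It is thus a profinite power of the twist about $\partial\Delta$, and lies in $\overline{\mathcal P}$. So (4.2) gives the proposition. ∎

### 4.3. Removal of boundary circles and handles

The next lemma exchanges the extra hole with an old one, a device familiar from Grothendieck–Teichmüller theory (see for example [HS]).

**Lemma 4.4.** *Let $F\in\mathcal A(Y)$ be compatible with pushes, and suppose $r\ge2$. Let $Y'$ be obtained by capping $\partial_r$, and let $F'\in\mathcal A(Y')$ be the image of $F$. Then $F'$ is compatible with pushes, and $F\in e_*(F')\,\overline{\mathrm{Mod}}(Y)$ for some embedding $e\colon Y'\to Y$.*

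*Proof.* The capping map $\kappa\colon\mathcal A(Y^\circ)\to\mathcal A(Y'^\circ)$ takes $\overline{\mathcal P}$ onto the corresponding group for $Y'$. For $j<r$ it takes $F_j$ to $F'_j$. This proves the first claim, and also gives
$$\kappa(F_r)\in F'_1\,\overline{\mathrm{Mod}}(Y'^\circ).$$
The complement of $e_r(Y)$ in $Y'^\circ$ is a collar of $\partial\Delta$. So $e_r$ is isotopic to a diffeomorphism $Y\cong Y'^\circ$. Under this diffeomorphism, $\kappa(F_r)$ is $F$, and $F'_1$ is the extension of $F'$ along the embedding $e_1\colon Y'\to Y'^\circ$. ∎

Suppose now that $Y$ has one boundary circle $\delta$ and genus $h\ge1$. Regard it as the first $h$ handles of a surface $Z$ of genus $2h$ with one boundary circle. Let $Z_0$ be the closure of $Z\setminus Y$, and write $F^Z$ for the extension of $F$ to $Z$.

**Lemma 4.5.** *If $F$ is compatible with pushes, then $F^Z$ normalises $\overline{\mathrm{Mod}}(Z)$.*

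*Proof.* The group $\mathrm{Mod}(Z)$ is generated by the twists about the Lickorish curves $a_i,m_i$ $(i\le2h)$ and $c_i$ $(i<2h)$ [FM, §4.4]. Here $a_i$ meets each of $m_i,c_{i-1},c_i$ once, and $m_i,c_i,m_{i+1}$ bound a pair of pants $Q_i$. All these curves except $c_h$ lie in $Y$ or in $Z_0$.

A regular neighbourhood of $Y\cup Q_h$ consists of $Y$ with a pair of pants attached along $\delta$. Identify it with $Y^\circ$ so that the inclusion of $Y$ is $e_1$ and $\partial\Delta=m_{h+1}$. Let $W\le\mathrm{Mod}(Z)$ be generated by the images of $\mathcal P$ and $\mathrm{Mod}(Z_0)$. The element $F^Z$ normalises the closure of the first and commutes with the second. So it normalises $\overline W$, and it suffices to show that $W=\mathrm{Mod}(Z)$.

The curves $c_h$ and $m_h$ become isotopic when $\Delta$ is filled in. Thus $s=T_{c_h}T_{m_h}^{-1}$ lies in $W$. The curve $a=a_{h+1}$ lies in $Z_0$, is disjoint from $m_h$, and meets $c_h$ once. Hence
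$$T_a\,s(a)=T_aT_{c_h}(a)=c_h .$$
So $T_{c_h}$ is conjugate to $T_a$ by an element of $W$, and both $T_{c_h}$ and $T_{m_h}$ lie in $W$.

Finally, $\mathrm{Mod}(Y)$ normalises $W$ and is transitive on the non-separating curves of $Y$. All the generators therefore lie in $W$. ∎

**Proposition 4.6.** *For any $Y$, an element $F\in\mathcal A(Y)$ compatible with pushes lies in $\overline{\mathrm{Mod}}(Y)$.*

*Proof.* By Lemma 4.4 and induction we may assume $r=1$. In genus zero, $Y$ is then a disc and $\mathcal A(Y)$ is trivial.

In genus $h\ge1$, choose $w\in\mathrm{Mod}(Z)$ with $w(Y)\subset Z_0$. As in Whitehead's lemma, consider the commutator
$$\psi=F^Z\,w\,(F^Z)^{-1}w^{-1}.$$
By Lemma 4.5 it lies in $\overline{\mathrm{Mod}}(Z)$. The factor $w(F^Z)^{-1}w^{-1}$ is an extension by the identity from $w(Y)$. So the outer class of $\psi$ has a representative on $\widehat\pi_1(Z,b_1)$ which restricts to $F$ on the free factor $\widehat\pi_1(Y,b_1)$. In particular it fixes $\delta$.

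By Theorem 2.3, this outer class lies in the closure of the stabiliser of $\delta$. That stabiliser is the image of $\mathrm{Mod}(Y)\times\mathrm{Mod}(Z_0)$. Hence $F$ agrees with some element of $\overline{\mathrm{Mod}}(Y)$, up to conjugation by an element of $\widehat\pi_1Z$.

Both automorphisms fix $\delta$. The conjugating element thus centralises $\delta$, and is a profinite power of it. Conjugation by this power is a profinite boundary twist of $Y$, so $F\in\overline{\mathrm{Mod}}(Y)$. ∎

*Proof of Theorem B.* Realise the two embeddings by actions. Propositions 4.1, 4.3 and 4.6 give $F\in\overline{\mathrm{Mod}}(Y)$ satisfying (4.1). The group $\mathcal A(Y)$ acts continuously on the finite set $\mathrm{Hom}(\widehat\pi_1Y,G)$, so some element of $\mathrm{Mod}(Y)$ also satisfies (4.1).

This element lifts to a $G$-equivariant diffeomorphism $U\to U'$. The lift extends equivariantly over the discs and respects the marked points. The embeddings are therefore conjugate in $\Gamma$. Proposition 2.1 gives the last assertion. ∎

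**Remark 4.7.** Theorem 2.3 is used only at the end of Proposition 4.6, and only for $h>0$. Without it, the element $\psi$ still shows that the two covers become equivalent after adding $h$ handles with trivial monodromy to the quotient.

## 5. Action of the absolute Galois group, abelian inertia, solvable inertia

We now compute the Galois action. The abelian case needs only Proposition 4.1. The solvable case needs Theorem B only for quotients of genus zero.

### 5.1. Abelian inertia and its action

We use the following theorem of Edmonds [Ed]. *Two epimorphisms from the fundamental group of a closed oriented surface onto a finite abelian group $B$ differ by an orientation-preserving homeomorphism if and only if they give the same class in $H_2(B,\mathbb Z)$.* The first half of the next proof is his classification of ramified actions, with marked points added.

**Proposition 5.1.** *Two inertia embeddings $\iota,\iota'$ of an abelian group $G$ are conjugate in $\widehat\Gamma$ if and only if $\tau(\iota)=\tau(\iota')$.*

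*Proof.* Suppose that the data agree. The quotients have the same genus, by Riemann–Hurwitz. Remove discs around their marked and branch points. We may then view both monodromies as homomorphisms $\varphi,\varphi'\colon H_1(Y)\to G$ with the same value $g_j$ on each $\partial_j$. Let $\overline Y$ be the closed surface.

By Edmonds' theorem we may arrange that $\varphi\equiv\varphi'$ modulo $G_0$. Their difference is then a homomorphism $H_1(\overline Y)\to G_0$. Pushing $\partial_j$ along a loop $y$ adds to $\varphi$ the homomorphism $z\mapsto\pm(z\cdot y)\,g_j$. These homomorphisms generate $\mathrm{Hom}(H_1(\overline Y),G_0)$, because the intersection form is unimodular and the $g_j$ generate $G_0$. So $\iota$ and $\iota'$ are conjugate in $\Gamma$.

Conversely, suppose that they are conjugate in $\widehat\Gamma$. Proposition 4.1 gives $F\in\mathcal A(Y)$ with $\varphi'\circ F=\varphi$. Since $F$ fixes the boundary loops, $\mathbf k=\mathbf k'$ and $\mathbf r=\mathbf r'$.

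Cap all boundary circles but one. Then $F$ induces an automorphism of the free profinite group on standard generators $x_1,y_1,\dots,x_h,y_h$ which fixes $\prod[x_i,y_i]$. On the second graded piece of the lower central series, it therefore fixes
$$\textstyle\sum x_i\wedge y_i\in\Lambda^2H_1(\overline Y,\widehat{\mathbb Z}).$$
The images of this element under $\varphi$ and $\varphi'$, taken modulo $G_0$, are $\omega$ and $\omega'$. Hence $\omega=\omega'$. ∎

**Lemma 5.2.** *For $G$ abelian, $\tau(\sigma\circ\iota)=\chi(\sigma)^{-1}\tau(\iota)$.*

*Proof.* Choose the $G$-curve $X$ over $\overline{\mathbb Q}$. By Proposition 2.1, $\sigma\circ\iota$ is the embedding attached to ${}^\sigma X$. Transport by $\sigma$ identifies the étale homology groups of the two quotients, punctured or complete, compatibly with the monodromies and the cup products.

The inertia group at each puncture and the group $H_2(X/G,\widehat{\mathbb Z})$ are canonically $\widehat{\mathbb Z}(1)$. Under these identifications, the boundary loops and the fundamental class all correspond to $(e^{2\pi i/n})_n$. So $\sigma$ takes each of them to $\chi(\sigma)$ times its counterpart for ${}^\sigma X$. Applying the monodromy gives the formula. ∎

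*Proof of Theorem A.* (1) We have $\tau(\iota\circ\alpha)=\alpha_*^{-1}\tau(\iota)$. By Proposition 5.1 and Lemma 5.2, $\sigma\circ\iota$ is conjugate to $\iota\circ\alpha$ exactly when $\alpha_*\tau=\chi(\sigma)\tau$.

Let $\alpha$ be multiplication by $\lambda=\chi(\sigma)$. Then $\alpha_*\tau=(\lambda\mathbf k,\lambda\mathbf r,\lambda^2\omega)$. The condition becomes $\lambda^2\omega=\lambda\omega$, that is, $(\lambda-1)\omega=0$.

(2) If complex conjugation acts by $\chi$-conjugacy, then $\gamma\mapsto\gamma^{-1}$ is a homomorphism, so $G$ is abelian. Part (1) with $\lambda=-1$ then gives $2\omega=0$. The converse follows from (1), since $\chi(\sigma)\equiv1 \pmod 2$.

(3) By (1), a class is fixed by every $\sigma$ with $\chi(\sigma)\equiv1$ modulo $|G|$. Its field of definition is therefore abelian.

Conversely, by Kronecker–Weber every abelian number field is $\mathbb Q(\mu_n)^H$ for some $n\ge3$ and $H\le(\mathbb Z/n)^\times$. Let $G=(\mathbb Z/n^2)^2$, with basis $v_1,v_2$. Take an unmarked $G$-cover of a curve of genus one with the following monodromy:

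- $v_1$ and $v_2$ along the two standard loops;
- $nv_1$ at $2n$ branch points;
- $tnv_2$ at $n$ branch points, for each $t\in H$.

The local monodromies sum to zero, so the cover exists. It is ramified, so it has genus at least two. Here $G_0=nG$, and $\omega=v_1\wedge v_2$ has order $n$.

An automorphism $\alpha$ acts on both $nG$ and $G/nG$ through its reduction $\bar\alpha$, which can be any element of $\mathrm{GL}_2(\mathbb Z/n)$. Put $\lambda=\chi(\sigma)\bmod n$. Comparing multiplicities, $\alpha_*\mathbf k=\lambda\mathbf k$ means that $\bar\alpha=\lambda\,\mathrm{diag}(1,t)$ with $t\in H$. The condition $\alpha_*\omega=\lambda\omega$ then reads $\lambda^2t=\lambda$.

So $\sigma$ fixes the class of the subgroup $\iota(G)$ if and only if $\lambda\in H$. The field of definition is $\mathbb Q(\mu_n)^H$. ∎

**Example 5.3.** Let $G=E[n]$ act by translations on an elliptic curve $E$, with one orbit marked. Then $\omega$ has order $n$, and the condition on $\alpha$ is $\det\alpha=\chi(\sigma)$, as the Weil pairing predicts. Cyclotomic conjugacy thus already fails for $(\mathbb Z/3)^2$ in $\mathcal M_{1,[9]}$.

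### 5.2. Solvable inertia and the kernel of the action

One implication of Theorem C uses maximal degeneration, in the manner of Ihara and Nakamura [IN]. The other uses regular dessins, as in [GJ].

*Proof of Theorem C.* Suppose first that $\sigma$ is trivial in $\mathrm{Out}(\pi^{\mathcal C})$. Let $\widetilde L$ be the universal pro-$\mathcal C$ cover of $\mathbb P^1_{\overline{\mathbb Q}}$ branched over $0,1,\infty$. Then $\sigma$ has a semilinear lift $\tilde\sigma$ to $\widetilde L$ which commutes with $\pi^{\mathcal C}$.

The inertia group of a point above $0$, $1$ or $\infty$ is a free factor of $\pi^{\mathcal C}$, so it is its own normaliser [RZ, Theorem 9.1.12]. Each of the three fibres thus has no non-trivial automorphism as a $\pi^{\mathcal C}$-set, and $\tilde\sigma$ fixes it pointwise.

Let $G\in\mathcal C$. Every $G$-cover of $\mathbb P^1$ unramified outside $0,1,\infty$, connected or not, is induced from $\widetilde L$ by a homomorphism $\pi^{\mathcal C}\to G$. It therefore carries a semilinear lift of $\sigma$ which commutes with $G$ and fixes every point above $0,1,\infty$.

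Consider now a component of $\mathcal M_{g,[m]}[G]_{\overline{\mathbb Q}}$. Let the quotient curve have genus $h$ and $r$ points that are marked or branched. The stack of admissible $G$-covers of $r$-pointed stable curves of genus $h$ is smooth and proper over $\mathbb Q$, and the covers of smooth curves are dense in it [ACV]. Our component is the image of the locus of smooth curves in a geometric component $\mathcal Z$ of that stack.

The component $\mathcal Z$ surjects onto $\overline{\mathcal M}_{h,r}$. So it contains a cover $X_0\to Y_0$ in which $Y_0$ is glued, over $\mathbb Q$, from copies of $(\mathbb P^1;0,1,\infty)$. The lifts of $\sigma$ over these copies fix the preimages of all nodes. They therefore glue to an isomorphism of $G$-covers ${}^\sigma X_0\cong X_0$.

Thus ${}^\sigma\mathcal Z$ meets $\mathcal Z$, and they are equal by smoothness. By Proposition 2.1, $\sigma$ fixes the corresponding inertia class.

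Conversely, suppose that $\sigma$ fixes all these classes. Choose $\ell\in\Sigma$. Let $G$ be a finite characteristic quotient of $\pi^{\mathcal C}$ which dominates the quotient $(\mathbb Z/\ell^2)^2$, and let $X\to\mathbb P^1$ be the corresponding $G$-cover. The curve $X$ covers the Fermat curve of degree $\ell^2$, so it has genus $g\ge2$.

By Theorem B, $X$ and ${}^\sigma X$ lie on the same component of $\mathcal M_g[G]_{\overline{\mathbb Q}}$. There are three branch points, so this component has dimension zero. Hence $X$ and ${}^\sigma X$ are isomorphic $G$-curves.

The induced automorphism of $\mathbb P^1$ permutes $0,1,\infty$. It fixes each of them, because the three inertia groups have distinct images in $G^{ab}$. So the two $G$-covers are isomorphic, which means that $\sigma$ acts on $G$ by an inner automorphism. Such quotients $G$ are cofinal. By compactness, $\sigma$ acts on $\pi^{\mathcal C}$ by an inner automorphism. ∎

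**Remark 5.4.** Solvability enters only through Proposition 3.1. If $m>0$ and all ramification points are marked, the first step of Proposition 4.1 can be omitted, and only Proposition 3.1(2) for a free action with $I=G$ is needed. If that statement held for all finite groups, the proof above and Belyi's theorem would make the Galois action on inertia classes faithful.

A centraliser formula for arbitrary finite subgroups is stated in [BZ, Corollary D(iii)], but the later [B2, Theorem C] leaves out $A_5$. We have not been able to prove the non-solvable case, and we do not rely on it.
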